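\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf\large On the global $W^{2,q}$ regularity for singular $p$-Laplacian systems,\\ with $p$ independent of $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem for the system
$-\dv((\mu+|\nabla u|)^{p-2}\nabla u)=f$, with $1<p<2$ and $\mu\ge0$, in a bounded $C^2$ domain of $\R^n$. For $n=2$ we prove $W^{2,q}$ regularity up to the boundary for every $p\in(1,2)$, every finite $q\ge2$ and any number of components. For $n\ge3$ we prove the same for $p_0<p<2$, where $p_0$ depends only on $n$. In both cases the solutions of the homogeneous system, in particular $p$-harmonic maps, are of class $C^{2,\beta}$ in the interior. For $q$ close to $2$, the global result holds for all $n$ and all $p\in(1,2)$, without convexity of the domain.
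\end{abstract}

\section{Introduction}
This paper deals with the integrability of the second derivatives of the solution $u:\Omega\subset\R^n\to\R^N$ of
\begin{equation}\label{P}
-\dv S_\mu(\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\pa\Omega,
\end{equation}
where
\[
S_\mu(\xi)=(\mu+|\xi|)^{p-2}\xi,\qquad 1<p<2,\quad \mu\ge0 .
\]
For $\mu=0$ this is the singular $p$-Laplacian system.

Beir\~ao da Veiga and Crispo \cite{BC} (see \cite{BC2} for general $n$ and $N$) proved that $u\in W^{2,q}(\Omega)$, for $f$ in a suitable space $L^{r(q)}$, provided that
\begin{equation}\label{old}
(2-p)\,C(q,\Omega)<1 .
\end{equation}
Here $C(q,\Omega)$ is the constant in the $W^{2,q}$ estimate for the Dirichlet Laplacian, and it grows linearly in $q$. Thus a fixed $p<2$ allows only a bounded range of $q$. One would like to remove \eqref{old} altogether. We do this in the plane. In higher dimensions we replace \eqref{old} by a condition which involves neither $q$ nor $\Omega$.

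Much of the later work on second derivatives concerns $L^2$ estimates. Cianchi and Maz'ya \cite{CM}, and Balci, Cianchi, Diening and Maz'ya \cite{BCDM}, showed that $f\in L^2$ gives $|\nabla u|^{p-2}\nabla u\in W^{1,2}$, for $p>3/2$ and $p>4-2\sqrt2$ respectively. For weighted global estimates see \cite{SSV}. The preprint \cite{CrM} of Crispo and Maremonti states $W^{2,q}$ regularity for all $p\in(1,2)$ and all $q$ in convex domains. Its proof, however, uses a linear $L^q$ estimate with a constant independent of the modulus of continuity of the coefficients, and such an estimate fails for large $q$; see Remark \ref{linear}.

Finer results are available for a single homogeneous equation. In the plane, Iwaniec and Manfredi \cite{IM} found the optimal regularity of $p$-harmonic functions, which is better than $C^2$ for $p<2$. Uniform estimates are proved in \cite{MSTU} and \cite{Oh}. These results rest on quasiregular mappings and the hodograph transformation, which are not available for systems. For $n\ge3$, Lee and Lee \cite{LL} and Oh \cite{Oh} determined the H\"older exponent of the gradient (asymptotically and exactly, respectively) for $p$ slightly \emph{larger} than $2$. Examples which limit the regularity are given in \cite{BBDS} and \cite{KS}. As far as we know, boundedness of the second derivatives for $p<2$ has not been proved before for systems in any dimension, nor for one equation when $n\ge3$.

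Our results come from showing that the gradient of a $p$-harmonic map vanishes faster than linearly at a critical point. There are two arguments.

Case $n=2$: We cover the whole range $1<p<2$. We average the winding number of $\nabla(\zeta\cdot u)$ over $\zeta\in\R^N$, in the spirit of the Ahlfors--Shimizu characteristic. After a correction depending on the singular values of $\nabla u$, this gives a vector field with nonnegative divergence. The growth of its flux is governed by an integer, and this forces the decay. Other differential expressions in $|\nabla u|$ and $\det\nabla u$ were used for $n=N=2$, to bound the Jacobian from below, by Iwaniec, Koski and Onninen \cite{IKO}.

Case $n\ge3$: We follow the mean of the Hessian through the scales and compute its variation to first order in $2-p$. This is the strategy of \cite{LL} and \cite{Oh}. We need a bound for the first variation from the opposite side, and for vector fields; it comes from the convexity of $x\mapsto|Qx|$ for linear $Q$. The resulting threshold $p_0(n)$ is not explicit. \emph{For $n\ge3$, $p\le p_0(n)$ and large $q$ the problem remains open.} We reduce it to the decay property (D) stated below.

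To pass from critical points to all points we use the familiar alternative between degenerate and nondegenerate scales, as in \cite{ATU}. The right-hand side and the boundary are handled by the method of Caffarelli and Peral \cite{CP}, in the form given by Shen \cite{Sh}.

\section{Notation and statement of the main results}
Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain of class $C^2$, $N\ge1$, and
\[
\theta=2-p\in(0,1).
\]
Norms of vectors and tensors are Euclidean. We write $\|\cdot\|_q$ and $\|\cdot\|_{m,q}$ for the norms of $L^q(\Omega)$ and $W^{m,q}(\Omega)$, $[\,\cdot\,]_\alpha$ for the H\"older seminorm, and $\langle F\rangle_B=(|B|^{-1}\int_B|F|^2)^{1/2}$. Unless otherwise stated, the constants $c,C>0$ do not depend on $\mu$. A $p$-harmonic map is a weak solution of $\dv S_0(\nabla v)=0$. For $q\ge2$ we set
\[
r(q)=\frac{nq}{n-(n-q)(2-p)}\ \text{ if }q<n,\qquad r(q)=q\ \text{ if }q>n,
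\]
and we let $r(n)$ be any fixed number larger than $n$. Then $L^{r(q)}\subset W^{-1,p'}$, so for $f\in L^{r(q)}(\Omega)$ problem \eqref{P} has a unique weak solution $u\in W^{1,p}_0(\Omega)$.

\begin{theorem}\label{T1}
Let $n=2$, $1<p<2$, $\mu\ge0$, $2\le q<\infty$ and $f\in L^{r(q)}(\Omega)$. Then the weak solution of \eqref{P} belongs to $W^{2,q}(\Omega)$, and
\begin{equation}\label{main}
\|u\|_{2,q}\le C\Big(\mu^{2-p}\|f\|_q+\|f\|_{r(q)}^{\frac1{p-1}}\Big),
\end{equation}
where $C$ is independent of $f$ and $\mu$.
\end{theorem}

\begin{theorem}\label{T2}
For each $n\ge3$ there is $p_0=p_0(n)<2$ such that the conclusion of Theorem \ref{T1} holds for $p_0<p<2$ and all $N$, $\Omega$, $\mu\ge0$ and $q\in[2,\infty)$.
\end{theorem}

\begin{corollary}
Let $n$ and $p$ be as in Theorem \ref{T1} or \ref{T2}. If $f\in L^q(\Omega)$ with $n<q<\infty$, then $u\in C^{1,1-n/q}(\overline\Omega)$.
\end{corollary}

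The corollary follows by Morrey's embedding. For the homogeneous system we obtain more.

\begin{theorem}\label{T3}
Let $n$ and $p$ be as in Theorem \ref{T1} or \ref{T2}. There are $\beta\in(0,1)$ and $C$, depending on $n,N,p$, such that for any $\mu\ge0$ every weak solution of $\dv S_\mu(\nabla v)=0$ in $B_1$ is of class $C^{2,\beta}_{loc}$, and
\[
\|D^2v\|_{C^{0,\beta}(B_{1/2})}\le C\|\nabla v\|_{L^2(B_1)} .
\]
\end{theorem}

Let $K_q$ be the supremum over $N$ of the norm of $D^2\Delta^{-1}$ on $L^q(\R^n;\R^N)$. It is finite by the Calder\'on--Zygmund and Marcinkiewicz--Zygmund theorems, and $K_2=1$. By interpolation, $K_t\le\max\{1,K_q\}$ for $2\le t\le q$, and $\limsup_{q\downarrow2}K_q\le1$.

\begin{theorem}\label{T4}
Let $n\ge2$ and $1<p<2$. The conclusion of Theorem \ref{T1} holds in every $\Omega$ whenever $(2-p)K_q<1$. In particular it holds for $2\le q<q_0$, with some $q_0=q_0(n,p)>2$.
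\end{theorem}

Theorem \ref{T4} is a localized form of the argument in \cite{BC}. The first three theorems rest on the following property of the triple $(n,N,p)$.

\medskip\noindent
(D) \emph{There are $\beta_0,C>0$ such that every $p$-harmonic map $v:B_1\to\R^N$ with $\nabla v(0)=0$ satisfies}
\[
\sup_{B_r}|\nabla v|\le C\,r^{1+\beta_0}\sup_{B_1}|\nabla v|,\qquad 0<r<1.
\]
We prove (D) in Sections \ref{S3}--\ref{S5}. In Sections \ref{S6} and \ref{S7} we show that, for any $(n,N,p)$, it implies the conclusions of Theorems \ref{T3} and \ref{T1}.

Let us recall some known facts. For tensors $H=(H^\alpha_{jl})$ put
\[
(T_\mu(\xi)H)^\alpha=\frac{\xi^\alpha_j\,\xi^\gamma_l\,H^\gamma_{jl}}{|\xi|(\mu+|\xi|)},\qquad T_\mu(0)=0,
\]
with summation over repeated indices. Then
\begin{equation}\label{T}
|T_\mu(\xi)H|\le|H|,\qquad |T_\mu(\xi)-T_\mu(\xi')|\le C\frac{|\xi-\xi'|}{\mu+|\xi|}.
\end{equation}
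For $\mu>0$, a $W^{2,2}$ solution of \eqref{P} satisfies
\begin{equation}\label{nd}
\Delta u-\theta\,T_\mu(\nabla u)D^2u=-f(\mu+|\nabla u|)^\theta\quad\text{a.e.}
\end{equation}
For any $\mu\ge0$, weak solutions of $\dv S_\mu(\nabla v)=0$ in $B_1$ belong to $W^{2,2}_{loc}$ and satisfy \eqref{nd} with $f=0$. For some $\alpha=\alpha(n,N,p)\in(0,1)$ they obey
\begin{equation}\label{C1a}
\|\nabla v\|_{C^{0,\alpha}(B_\rho)}\le C_\rho\big(\mu+\|\nabla v\|_{L^p(B_1)}\big),\qquad\rho<1 .
\end{equation}
The same estimate, with $\kappa$ in place of $\mu$, holds for the system
\begin{equation}\label{app}
\dv\big((\kappa^2+|\nabla u|^2)^{-\theta/2}\nabla u\big)=0,\qquad\kappa\ge0 .
\end{equation}
Solutions of \eqref{app} are real analytic where $\kappa+|\nabla u|>0$, and $|\nabla u|$ satisfies the maximum principle. See \cite{U,AF,DSV}. We also use a standard lemma of Cordes type.

\begin{lemma}\label{cordes}
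Let $q\ge2$, $0\le\gamma<1$ and $\gamma K_q<1$. If $U\in W^{2,2}(B_1)$ and $|\Delta U|\le\gamma|D^2U|+G$ with $G\in L^q(B_1)$, then for $\rho<1$
\[
\|U\|_{W^{2,q}(B_\rho)}\le C(n,q,\gamma,\rho)\big(\|G\|_{L^q(B_1)}+\|U\|_{W^{1,2}(B_1)}\big).
\]
\end{lemma}
\begin{proof}
Write $\Delta U=L(x)D^2U+G_1$ with $|L|\le\gamma$ and $|G_1|\le G$. If $\varphi$ is a cut-off function, $h=\Delta(\varphi U)$ solves $h-LD^2\Delta^{-1}h=G_2$, where $G_2$ has compact support and $|G_2|\le C(G+|U|+|\nabla U|)$. For $2\le t\le q$ the Neumann series converges in $L^2\cap L^t$. Hence $U\in W^{1,t}_{loc}$ implies $U\in W^{2,t}_{loc}$, with an estimate. Finitely many Sobolev embeddings give the result.
\end{proof}

\begin{remark}\label{linear}
For large $q$ one cannot treat \eqref{nd} as a linear system with bounded coefficients. Let $\gamma\in(1,2)$ solve $\gamma^2-\theta\gamma=4(1-\theta)$, and let $\tau=x^\perp/|x|$ in $\R^2$. In polar coordinates, $v=r^\gamma\cos2\phi$ solves $\Delta v=\theta\,\tau\cdot D^2v\,\tau$. It belongs to $W^{2,2}_{loc}$, but not to $W^{2,q}_{loc}$ for $q\ge2/(2-\gamma)$. Mollifying the coefficients shows that the constant in the linear $W^{2,q}$ estimate depends on their modulus of continuity. This dependence is not taken into account in \cite[Lemma 2.3 and (3.29)]{CrM}.
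\end{remark}

\section{A differential inequality for an approximating system: $n=2$}\label{S3}
In this section $n=2$ and $u$ solves \eqref{app}. Adding a zero component, we may assume $N\ge2$. Set $W=|\nabla u|$ and $w=\log W$. Where $W>0$ we have
\begin{equation}\label{eq}
\Delta u^\alpha=\vartheta\,\nabla u^\alpha\cdot\nabla w,\qquad\vartheta=\frac{\theta W^2}{\kappa^2+W^2}\in(0,\theta].
\end{equation}
Let $\lambda_1,\lambda_2\ge0$ be the singular values of $\nabla u/W$, so that $\lambda_1^2+\lambda_2^2=1$, and put
\[
\sigma=\lambda_1+\lambda_2,\qquad d=\lambda_1\lambda_2=\tfrac12(\sigma^2-1),\qquad\Sigma=\sigma W .
\]
These functions are locally Lipschitz on $\{W>0\}$, and $|\nabla\Sigma|\le C|D^2u|$. At a given point we can choose \emph{adapted} orthonormal coordinates in $\R^2$ and $\R^N$, in which $\pa_iu=W\lambda_ie_i$ for $i=1,2$.

On a connected open subset of $\{W>0\}$, analyticity leaves two possibilities. Either $d>0$ a.e.\ and $\log d\in L^1_{loc}$, or $d\equiv0$. In the second case take adapted coordinates with $\lambda_2=0$. Differentiating $\pa_1u\wedge\pa_2u=0$ shows that $u_{12}$ and $u_{22}$ are parallel to $e_1$, and by \eqref{eq} so is $u_{11}$. Hence the range of $\nabla u$ is a fixed line, and $u$ is a constant plus a scalar function times a fixed unit vector. We then say that $u$ is \emph{scalar}. A point is \emph{regular} if $d>0$ there or if $u$ is scalar.

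For a real function $v$, and for the map $u$, define the vector fields
\[
X(v)=\frac{D^2v\,\nabla v-\Delta v\,\nabla v}{|\nabla v|^2},\qquad
P=\frac{1}{W^2}\sum_\alpha\big(D^2u^\alpha\nabla u^\alpha-\Delta u^\alpha\nabla u^\alpha\big),
\]
and
\[
A=\E\,X(\zeta\cdot u),
\]
where $\zeta$ is a standard Gaussian vector in $\R^N$. Since
$\E\big[\lambda_i^2\zeta_i^2/(\lambda_1^2\zeta_1^2+\lambda_2^2\zeta_2^2)\big]=\lambda_i/\sigma$, at a regular point we have, in any adapted coordinates,
\begin{equation}\label{A}
A_1=\frac{u^2_{12}-u^1_{22}}{\Sigma},\qquad A_2=\frac{u^1_{12}-u^2_{11}}{\Sigma}.
\end{equation}
In particular $|A|+|P|\le C|D^2u|/W$ a.e.

\begin{lemma}\label{wind}
Let $W>0$ in a connected open set $\mathcal O$. Then $\dv A$ is a nonnegative measure in $\mathcal O$. If $\mathcal O$ is an annulus and $\dv A=0$, then $\nabla u$ has constant rank in $\mathcal O$, and there is an integer $m$ such that the flux of $A$ through almost every concentric circle is $2\pi m$.
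\end{lemma}
\begin{proof}
Let $v=\zeta\cdot u$ be nonconstant. The field $X(v)$ is the rotated gradient of $\arg(v_1-iv_2)$. So it is divergence free away from the critical points of $v$, and its flux through a circle is $2\pi$ times the winding number of $v_1-iv_2$. By \eqref{eq}, the first nonconstant Taylor term of $v$ at a critical point is a harmonic polynomial of degree $k\ge2$. Thus the critical point is isolated, its winding number is $k-1\ge1$, and $\dv X(v)$ has there an atom of mass $2\pi(k-1)$.

If $u$ is scalar, $X(\zeta\cdot u)$ is the same for a.e.\ $\zeta$. Otherwise
\[
\E|X(\zeta\cdot u)|\le C|D^2u|W^{-1}(1+|\log d|)\in L^1_{loc}(\mathcal O).
\]
By Fubini's theorem, $\dv A=\E\dv X(\zeta\cdot u)\ge0$.

If $\dv A=0$, then for a.e.\ $\zeta$ the function $\zeta\cdot u$ has no critical point. A critical point with nonzero winding number persists under small changes of $\zeta$, so no nonconstant $\zeta\cdot u$ has one. Hence for every $x\in\mathcal O$ the kernel of $\zeta\mapsto\nabla(\zeta\cdot u)(x)$ is the fixed subspace $Y=\{\zeta:\zeta\cdot u\text{ is constant}\}$, of codimension $1$ or $2$. The winding number along the concentric circles is locally constant on $\R^N\setminus Y$ and even in $\zeta$. It is therefore constant.
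\end{proof}

We correct $A$ by means of the function
\[
b(d)=\frac1{1-2d}\int_d^{1/2}\frac{dt}{(1+2t)(t+p-1)},
\]
which is smooth and positive on $[0,\frac12]$. Writing $b=b(d(x))$, we set
\begin{equation}\label{e}
e=\nabla\log\Sigma\cdot A+b\dv P+\nabla b\cdot(P-A).
\end{equation}
The next lemma is the point where $1<p<2$ is used. It is proved in the Appendix.

\begin{lemma}\label{alg}
There are $c,C>0$, depending only on $p$, such that a.e.\ in $\{W>0\}$
\[
c\,\frac{|D^2u|^2}{W^2}\le e\le C\,\frac{|D^2u|^2}{W^2},\qquad e\ge|A|^2+c\,\frac{|\Delta u|^2}{W^2}.
\]
\end{lemma}

For $s>0$ define
\[
Z=\Sigma^s\big(A+s\,b\,(P-A)\big).
\]
On $\{W>0\}$, the product rule for Lipschitz multipliers gives
\[
\dv Z=\Sigma^s\big((1-sb)\dv A+s\,e+s^2b\,\nabla\log\Sigma\cdot(P-A)\big).
\]
Hence, for all sufficiently small $s$,
\begin{equation}\label{Z}
\dv Z\ge\Sigma^s\big(\tfrac12\dv A+s(1-Cs)\,e\big)\ge0,\qquad|Z|\le C\,\Sigma^s\sqrt e .
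\end{equation}

Now let $\kappa>0$ and let $u$ be nonconstant in a disc centred at $0$. At a zero $x_0$ of $W$, the first nonconstant Taylor term of $u$ is a vector of harmonic polynomials of some degree $k\ge2$. So $W$ is comparable to $|x-x_0|^{k-1}$ and $|D^2u|\le C|x-x_0|^{k-2}$. The zero is therefore isolated, and $|Z|\le C|x-x_0|^{s-1}$ near it. A cut-off argument shows that $\dv Z$ is a nonnegative measure in the whole disc, with no mass at the zeros of $W$. We put
\[
I(r)=(\dv Z)(B_r).
\]
For a.e.\ $r$ this is the flux of $Z$ through $\pa B_r$.

\section{The decay at critical points: $n=2$ and $1<p<2$}\label{S4}
\begin{proposition}\label{step}
There is $s=s(p,N)>0$, small enough for \eqref{Z}, with the following property. If $u$ is a nonconstant solution of \eqref{app} in $B_1$, with $\kappa>0$ and $\kappa+W(0)\le s\sup_{B_{1/2}}W$, then
\[
I(1/2)\le2^{-s(1+s)}I(1).
\]
\end{proposition}
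\begin{proof}
Otherwise there are $s=s_k\to0$ and solutions $u_k$ which satisfy the hypothesis and violate the conclusion. Put $I_k=I(1/2)>0$ and $\mathcal A=B_1\setminus\overline B_{1/2}$. Then $I(1)-I_k\le(\log2+o(1))\,sI_k$. By \eqref{Z},
\begin{equation}\label{slow}
\int_{\mathcal A}\Sigma_k^s\,e_k\le(\log2+o(1))I_k,\qquad\int_{\mathcal A}\Sigma_k^s\,\dv A_k\le CsI_k,
\end{equation}
the second integral being taken over $\{W_k>0\}$. Moreover $I(\rho)=(1+o(1))I_k$ for $\frac12<\rho<1$.

\emph{Step 1: compactness.} Let $V_k=W_k^{s/2}$. Multiplying $u_k$ and $\kappa_k$ by a constant, we may assume that $V_k$ has mean value $1$ on $\mathcal A$. By Lemma \ref{alg}, \eqref{Z} and \eqref{slow},
\[
\|\nabla V_k\|_{L^2(\mathcal A)}^2\le Cs^2I_k,\qquad I_k\le C\int_{\mathcal A}|Z_k|\le C\|V_k\|_{L^2(\mathcal A)}I_k^{1/2}.
\]
So $\|\nabla V_k\|_{L^2(\mathcal A)}\le Cs\|V_k\|_{L^2(\mathcal A)}$, and Poincar\'e's inequality gives $\|V_k-1\|_{W^{1,2}(\mathcal A)}\le Cs$. Now use Fatou's lemma, the Sobolev embedding on circles, and $w_k=\frac2s\log V_k$. Along any subsequence we get
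\begin{equation}\label{circ}
\liminf_k\ \sup_{\pa B_\rho}|w_k|<\infty\qquad\text{for a.e. }\rho\in(\tfrac12,1).
\end{equation}
By the maximum principle and a diagonal argument, a subsequence of $W_k$ is locally bounded in $B_1$. The hypothesis then gives $\kappa_k+W_k(0)\to0$. By \eqref{C1a} we may assume that $u_k-u_k(0)$ converges in $C^1_{loc}$ to a $p$-harmonic map $u$ with $\nabla u(0)=0$. The convergence is locally smooth on $\{\nabla u\ne0\}$. By \eqref{circ}, the open set of radii $\rho\in(\frac12,1)$ such that $\nabla u\neq0$ on $\pa B_\rho$ has full measure. Its components correspond to annuli $\mathcal O$.

\emph{Step 2: the limit flux is an integer multiple of $2\pi$.} In each $\mathcal O$ we have $\Sigma_k^s\to1$ locally uniformly. By \eqref{A}, $A_k$ and $Z_k$ converge to $A$ a.e.\ and locally boundedly; indeed adapted frames for $u_k$ converge, along subsequences, to adapted frames for $u$. In particular $I_k$ is bounded, and \eqref{slow} gives $\dv A=0$ in $\mathcal O$. By Lemma \ref{wind} the flux of $A$ is $2\pi m$ with $m$ an integer. Integrating the flux of $Z_k$ over an interval of radii, we see that $I_k\to2\pi m$. So $m\ge0$, and $m$ is the same for all the annuli $\mathcal O$. Lemma \ref{alg}, \eqref{slow} and Fatou's lemma yield
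\begin{equation}\label{lim}
\int_{\mathcal A}\Big(|A|^2+c\frac{|\Delta u|^2}{W^2}\Big)\le2\pi m\log2,\qquad c\int_{\mathcal A}\frac{|D^2u|^2}{W^2}\le2\pi m\log2 .
\end{equation}
On the other hand $\int_{\pa B_\rho}|A|^2\ge2\pi m^2/\rho$ by the Cauchy--Schwarz inequality. Hence $m^2\le m$.

\emph{Step 3: both values are impossible.} If $m=0$, then $u$ is affine in $\mathcal O$ by \eqref{lim}, with nonzero gradient. By uniqueness for the Dirichlet problem it is affine in the enclosed disc. This contradicts $\nabla u(0)=0$.

If $m=1$, equality holds in the Cauchy--Schwarz inequality and in the first part of \eqref{lim}. Thus $A=x/|x|^2$ and $\Delta u=0$ in $\mathcal O$. By \eqref{eq}, $\nabla u^\alpha\cdot\nabla w=0$ for every $\alpha$. If $\nabla u$ has rank two, then $W$ is constant. So $2|D^2u|^2=\Delta W^2=0$ and $A=0$, which is false. If the rank is one, $u$ is scalar, given by a real harmonic function $v$, and $A=X(v)=\nabla w$. Then $\nabla v\cdot x=0$. Since $\nabla v\ne0$, the tangential derivative of $v$ never vanishes on a circle in $\mathcal O$, which is absurd.
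\end{proof}

\begin{proposition}\label{D2}
Property {\rm(D)} holds for $n=2$, all $N$ and all $p\in(1,2)$, with $\beta_0=s$.
\end{proposition}
\begin{proof}
Let $v$ be $p$-harmonic in $B_1$, with $\nabla v(0)=0$ and $\sup|\nabla v|=1$. We may assume that $v$ is not constant in $B_{1/2}$. Let $u_\kappa$ solve \eqref{app} in $B_{3/4}$ with boundary values $v$. By minimality and \eqref{C1a}, $u_\kappa\to v$ in $C^1_{loc}$ as $\kappa\to0$. For a cut-off function $\varphi$ supported in $B_{1/2}$, \eqref{Z} gives
\[
\int\varphi^2\dv Z\le C\int|\varphi||\nabla\varphi|\,\Sigma^s\sqrt e\le\frac12\int\varphi^2\dv Z+C .
\]
So $I(1/4)\le C$, uniformly for small $\kappa$.

Fix $r<1/8$ such that $v$ is not constant in $B_r$. For small $\kappa$, Proposition \ref{step} applies to $u_\kappa(\rho x)/\rho$ for every $\rho\in[2r,\frac14]$. Therefore $I(r)\le Cr^{s(1+s)}$. We use \eqref{Z} and Lemma \ref{alg} and let $\kappa\to0$. For $V=|\nabla v|^{s/2}$ we obtain
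\[
\int_{B_r}|\nabla V|^2\le Cr^{s(1+s)} .
\]
This is trivially true also when $v$ is constant in $B_r$. Since $V$ is continuous and $V(0)=0$, Poincar\'e's inequality on dyadic discs gives $\langle V\rangle_{B_r}\le Cr^{s(1+s)/2}$. By Fubini's theorem and the Sobolev embedding, $V\le Cr^{s(1+s)/2}$ on some circle of radius between $r/2$ and $r$. The maximum principle gives $|\nabla v|\le Cr^{1+s}$ in $B_{r/2}$.
\end{proof}

\section{The decay at critical points: $n\ge3$ and $p$ close to $2$}\label{S5}
We need the following lemma, proved in the Appendix.

\begin{lemma}\label{quad}
Let $Q=(Q^\alpha)\ne0$ be a finite family of symmetric trace-free $n\times n$ matrices, and let $\phi(x)=T_0(Qx)Q$. Then $\sum_\alpha Q^\alpha x\cdot\nabla\phi^\alpha$ is nonnegative on $\{Qx\ne0\}$, and it does not vanish identically on any open set.
\end{lemma}

\begin{proposition}\label{Dn}
There is $p_0(n)<2$ such that {\rm(D)} holds for $p_0<p<2$ and all $N$.
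\end{proposition}
\begin{proof}
Here all constants depend only on $n$. We assume $\theta\max\{1,K_{2n}\}\le\frac12$. Let $v\in W^{2,2}(B_1)$ be $p$-harmonic with $\nabla v(0)=0$. Then $\Delta v=\theta\phi_v$, where $\phi_v=T_0(\nabla v)D^2v$ and $|\phi_v|\le|D^2v|$. Fix a radial $\eta\in C_0^\infty(B_{1/2})$ with $\eta\ge0$ and $\int\eta=1$. Put $\eta_r=r^{-n}\eta(\cdot/r)$ and
\[
Q(r)=\int\eta_r\,D^2v,\qquad\Phi(r)=\langle D^2v-Q(r)\rangle_{B_r},\qquad E(r)=\langle D^2v\rangle_{B_r}.
\]
We omit the argument when $r=1$.

The harmonic function $h$ with the boundary values of $v$ satisfies $\langle D^2(v-h)\rangle_{B_1}\le C\theta E$. By interior estimates for $h$, we can fix $\tau\le\frac14$ and $C_1$ so that
\begin{equation}\label{Phi}
\Phi(\tau)\le\tfrac12\Phi+C_1\theta E .
\end{equation}
Let $\Psi\in C_0^\infty(B_{1/2})$ be the radial solution of $\Delta\Psi=\eta_1-\eta_\tau$. Every ball centred at $0$ carries at least as much mass of $\eta_\tau$ as of $\eta_1$. Hence $\Psi'\le0$, and $\Psi'\not\equiv0$. Integrating by parts, and enlarging $C_1$, we get
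\begin{equation}\label{Q}
Q-Q(\tau)=\theta\int D^2\Psi\,\phi_v,\qquad|Q-Q(\tau)|\le C_1\theta E .
\end{equation}

We claim that there are $\delta,c_1\in(0,1)$ such that
\begin{equation}\label{claim}
Q\cdot\int D^2\Psi\,\phi_v\ge c_1|Q|^2\qquad\text{if }\theta\le\delta\text{ and }\Phi\le\delta|Q|.
\end{equation}
If not, there are $v_k$ with $|Q_k|=1$, $\theta_k\to0$ and $\Phi_k\to0$, for which the left side has nonpositive upper limit. After rotations of the targets, only the first $n^2$ components of $Q_k$ are nonzero. So we may assume $Q_k\to Q_*$, where $|Q_*|=1$ and $Q_*$ is trace-free. Apply Lemma \ref{cordes}, with $q=2n$, to $v_k-\frac12x\cdot Q_*x$ minus a suitable affine map. Since $\nabla v_k(0)=0$, we find $\nabla v_k\to Q_*x$ uniformly in $B_{1/2}$. By \eqref{T}, $\phi_{v_k}\to\phi=T_0(Q_*x)Q_*$ in $L^2(B_{1/2})$. The kernel of $Q_*$ has codimension at least two, and $|\nabla\phi|\le C/|Q_*x|$; thus $\phi\in W^{1,1}_{loc}$. By Lemma \ref{quad},
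\[
Q_*\cdot\int D^2\Psi\,\phi=\int\frac{-\Psi'(|x|)}{|x|}\sum_\alpha Q_*^\alpha x\cdot\nabla\phi^\alpha>0 .
\]
This contradiction proves \eqref{claim}.

Set $J(r)=|Q(r)|+L\Phi(r)$, with $L=\min\{1,c_1/(8C_1)\}$. This quantity is comparable to $E(r)$. Let $\theta$ be small. If $\Phi\le\delta|Q|$, then $E\le2|Q|$, and \eqref{Q}, \eqref{claim} give $|Q(\tau)|\le(1-c_1\theta/2)|Q|$. Together with \eqref{Phi} this yields $J(\tau)\le(1-c_1\theta/4)J$. If $\Phi>\delta|Q|$, then $E$ and $J$ are at most $2\Phi/\delta$, and
\[
J(\tau)\le J-\tfrac12L\Phi+4C_1\theta\Phi/\delta\le(1-L\delta/8)J .
\]
In both cases $J(\tau)\le(1-c\theta)J$. By scaling and iteration, $E(r)\le Cr^{c\theta}E(1)$.

Finally, Lemma \ref{cordes} with $q=2n$ gives $\sup_{B_{r/2}}|\nabla v|\le CrE(r)$, and with $q=2$ it gives $E(1/2)\le C\sup_{B_1}|\nabla v|$. Starting the iteration from $B_{1/2}$, we obtain (D) with $\beta_0=c\theta$.
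\end{proof}

\section{The $C^{2,\beta}$-regularity result for the homogeneous system}\label{S6}
Theorem \ref{T3} follows from Propositions \ref{D2} and \ref{Dn}, Lemma \ref{cordes}, a covering argument and the next result.

\begin{proposition}\label{C2}
Assume {\rm(D)}, and let $0<\beta<\min\{\beta_0,\alpha\}$. For any $\mu\ge0$, every weak solution $v\in W^{2,2}(B_4)$ of $\dv S_\mu(\nabla v)=0$ satisfies
\[
\|D^2v\|_{C^{0,\beta}(B_2)}\le C\langle D^2v\rangle_{B_4}.
\]
\end{proposition}
\begin{proof}
Multiplying $v$ and $\mu$ by a constant, we assume $\langle D^2v\rangle_{B_4}=1$. Suppose that in some ball $B_r(x)$ we have $\mu+|\nabla v|\ge m>0$ and $r^\alpha[\nabla v]_\alpha\le\Lambda m$. By \eqref{T}, \eqref{nd} is there a strongly elliptic linear system with H\"older coefficients. Schauder's estimates \cite{GM} give, for any constant $\xi$,
\begin{equation}\label{sch}
|D^2v(x)|+r^\alpha[D^2v]_{\alpha,B_{r/2}(x)}\le C(\Lambda)\,r^{-1}\langle\nabla v-\xi\rangle_{B_r(x)} .
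\end{equation}

Let $\xi_0$ be the mean of $\nabla v$ on $B_4$, and $m_0=\mu+|\xi_0|$. Then $\langle\nabla v-\xi_0\rangle_{B_4}\le C$, and $\|\nabla v\|_{C^{0,\alpha}(B_3)}\le C(m_0+1)$ by \eqref{C1a}. If $m_0$ exceeds a large constant, interpolation gives $|\nabla v-\xi_0|\le m_0/2$ in $B_3$, and \eqref{sch} ends the proof. So we may assume $\mu+|\nabla v|\le C$ in $B_3$.

For $x\in B_2$ put $m=\mu+|\nabla v(x)|$ and $M(r)=\mu+\sup_{B_r(x)}|\nabla v|$. Choose $\tau<\frac12$ with $C\tau^{1+\beta_0}\le\frac12\tau^{1+\beta}$, where $C$ is the constant in (D). There is $\ve>0$ such that, for $r\le1$,
\[
m\le\ve M(r)\quad\Longrightarrow\quad M(\tau r)\le\tau^{1+\beta}M(r).
\]
Indeed, counterexamples with $\ve\to0$, normalized by $r=M(r)=1$, would subconverge in $C^1_{loc}$ to a $p$-harmonic map contradicting (D).

Let $r_x$ be the largest of the numbers $\tau^j$, $j\ge0$, with $m>\ve M(\tau^j)$, and let $r_x=0$ if there is none. Then $M(r)\le Cr^{1+\beta}$ for $r_x\le r\le1$. If $r_x=0$, then $\nabla v$ is differentiable at $x$ and $D^2v(x)=0$. If $r_x>0$, \eqref{C1a} gives $r_x^\alpha[\nabla v]_{\alpha,B_{r_x/2}(x)}\le Cm/\ve$. Hence $\mu+|\nabla v|\ge m/2$ in $B_{2cr_x}(x)$, and by \eqref{sch}
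\[
|D^2v(x)|+r_x^\alpha[D^2v]_{\alpha,B_{cr_x}(x)}\le Cr_x^\beta .
\]
For $x,y\in B_2$, use the bound on the seminorm if $|x-y|<c\max\{r_x,r_y\}$, and the pointwise bounds otherwise. In both cases $|D^2v(x)-D^2v(y)|\le C|x-y|^\beta$.
\end{proof}

\section{The $W^{2,q}$-regularity result}\label{S7}
We use the following special case of Shen's real-variable theorem \cite[Section 4.2]{Sh}.

\begin{lemma}\label{shen}
Given $2<q<\infty$ and $\Lambda\ge1$, there is $\eta>0$ with the following property. Let $F\in L^2(4B_0)$ and $G\in L^q(4B_0)$, where $B_0$ is a ball. Suppose that for each ball $B$ with $4B\subset4B_0$ we have $|F|\le F_B+R_B$ on $2B$, where $F_B,R_B\ge0$ and
\[
\sup_{2B}R_B\le\Lambda\langle F\rangle_{4B},\qquad\langle F_B\rangle_{2B}\le\eta\langle F\rangle_{4B}+\langle G\rangle_{4B}.
\]
Then $F\in L^q(B_0)$, and $\|F\|_{L^q(B_0)}\le C(\|F\|_{L^2(4B_0)}+\|G\|_{L^q(4B_0)})$.
\end{lemma}

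Let $\mathcal M$ be the noncentred maximal operator, acting on functions extended by zero. We first prove an interior estimate which tolerates the errors produced by flattening the boundary.

\begin{proposition}\label{loc}
Let $2\le q<\infty$, and assume either {\rm(D)} or $\theta K_q<1$. There is $\delta>0$ such that the following holds for all $\mu\ge0$. Let $U\in W^{2,2}(4B_0)$ and $G\in L^q(4B_0)$ satisfy
\begin{gather}
|\Delta U-\theta T_\mu(\nabla U)D^2U|\le\delta|D^2U|+G,\label{h1}\\
-\dv(S_\mu(\nabla U)+R)=g,\quad|R|\le\delta|S_\mu(\nabla U)|,\quad|g|(\mu+\mathcal M|\nabla U|)^\theta\le G\label{h2}
\end{gather}
for some $R$ and $g$. Then
\[
\|U\|_{W^{2,q}(B_0)}\le C\big(\|G\|_{L^q(4B_0)}+\|U\|_{W^{1,2}(4B_0)}\big).
\]
\end{proposition}
\begin{proof}
If $\theta K_q<1$, in particular if $q=2$, apply Lemma \ref{cordes} with $\gamma=\theta+\delta$. Now assume (D) and $q>2$.

We claim that there is $\Lambda$ such that, for each $\eta>0$, some $\delta>0$ has the following property. If $4B\subset4B_0$ and $\langle G\rangle_{4B}\le\delta E$, where $E=\langle D^2U\rangle_{4B}$, then there is a map $V$ with
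\begin{equation}\label{approx}
\sup_{2B}|D^2V|\le\Lambda E,\qquad\langle D^2(U-V)\rangle_{2B}\le\eta E .
\end{equation}
By scaling, which changes $\mu$, we may take $4B=B_4$ and $E=1$. Consider a sequence $U_k$, $\mu_k$ with $\delta_k\to0$. It suffices to find $V$ satisfying \eqref{approx} along a subsequence, with a fixed $\Lambda$. Let $\xi_k$ be the mean of $\nabla U_k$ on $B_4$, and write $T_k=T_{\mu_k}(\nabla U_k)$. After subtraction of affine maps, $U_k$ converges to some $V$ weakly in $W^{2,2}(B_4)$ and strongly in $W^{1,2}(B_4)$, with a.e.\ convergence of the gradients. We have $\langle D^2V\rangle_{B_4}\le1$.

Suppose first that $\mu_k+|\xi_k|\to\infty$. By \eqref{T}, along a subsequence $T_k$ converges a.e.\ to a constant $T$ of norm at most one. By \eqref{h1}, $\Delta V=\theta TD^2V$. This system has constant coefficients and ellipticity constant $p-1$, so $\sup_{B_2}|D^2V|\le C$.

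Otherwise we may assume that $\mu_k\to\mu_*$ and $\xi_k$ converges. In this case we subtract only constants. If $V$ is not constant, $\mathcal M|\nabla U_k|$ is bounded from below on $B_4$ by a positive number, so $g_k\to0$ in $L^2$. Then \eqref{h2} gives $\dv S_{\mu_*}(\nabla V)=0$, which is also true if $V$ is constant. Thus $\Delta V=\theta TD^2V$ with $T=T_{\mu_*}(\nabla V)$, and $\sup_{B_2}|D^2V|\le C$ by Proposition \ref{C2}. Moreover $T_k\to T$ a.e.\ on $\{\nabla V\ne0\}$, while $D^2V=0$ a.e.\ on $\{\nabla V=0\}$.

In both cases $(T_k-T)D^2V\to0$ in $L^2(B_4)$ by dominated convergence. Hence
\[
|\Delta(U_k-V)|\le\theta|D^2(U_k-V)|+G_k',\qquad G_k'\to0\text{ in }L^2(B_4).
\]
Lemma \ref{cordes} with $q=2$ gives $D^2U_k\to D^2V$ in $L^2(B_2)$. This proves the claim.

We now apply Lemma \ref{shen} to $F=|D^2U|$, with $2^{n/2}G/\delta$ in place of $G$. If $\langle G\rangle_{4B}\le\delta E$, take $R_B=|D^2V|$ and $F_B=|D^2(U-V)|$. Otherwise take $R_B=0$ and $F_B=F$. We apply the lemma on balls compactly contained in $4B_0$ and bound $\|D^2U\|_{L^2}$ on them by the case $q=2$. A covering of $\overline B_0$ completes the proof.
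\end{proof}

\begin{proof}[Proof of Theorems \ref{T1}, \ref{T2} and \ref{T4}]
By Propositions \ref{D2} and \ref{Dn}, either (D) holds or $\theta K_q<1$. We first take $\mu>0$ and $f$ bounded.

\emph{Step 1: charts.} Near a boundary point, after a rigid motion, $\Omega=\{x_n>h(x')\}$ with $h\in C^2$. By shrinking the neighbourhood we make $\|\nabla h\|_\infty$ as small as we wish. For $u\in W^{2,2}\cap W^{1,2}_0$ put $U(y)=u(y',y_n+h(y'))$. The change of variables has Jacobian one, and
\[
\nabla u=\nabla U\,\Pi,\qquad|\Pi-\mathrm{Id}|\le|\nabla h|,\qquad|D^2u-D^2U|\le C|\nabla h||D^2U|+C|\nabla U| .
\]
If $u$ solves \eqref{P}, then $-\dv(S_\mu(\nabla U\,\Pi)\Pi^T)=g$, where $g$ is $f$ in the new variables. Extend $U$ and $g$ to $y_n<0$ as odd functions. Extend the flux $S_\mu(\nabla U\,\Pi)\Pi^T$ with the parity of $\nabla U$, so that its normal component is even. Then $U\in W^{2,2}$, and the equation holds in a full ball. By \eqref{T} and \eqref{nd}, conditions \eqref{h1} and \eqref{h2} hold with $\delta=C\|\nabla h\|_\infty$ and
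\begin{equation}\label{G}
G=C\big(|g|(\mu+\mathcal M|\nabla U|)^\theta+|\nabla U|\big).
\end{equation}
In interior balls they hold with $U=u$. For each $\delta$ we cover $\overline\Omega$ by finitely many such charts.

\emph{Step 2: $u\in W^{2,2}(\Omega)$.} As in \cite{BC}, let $u_\nu\in W^{1,2}_0$ solve $-\nu\Delta u_\nu-\dv S_\mu(\nabla u_\nu)=f$, with $\nu>0$. The operator is Lipschitz and strongly monotone, so $u_\nu\in W^{2,2}(\Omega)$ by the difference quotient method. Moreover
\[
|\Delta u_\nu|\le\theta|D^2u_\nu|+|f|(\mu+|\nabla u_\nu|)^\theta .
\]
Lemma \ref{cordes} with $q=2$, applied in the charts, gives $\|u_\nu\|_{2,2}\le C(1+\|u_\nu\|_{1,2})$, with $C$ depending on $f$ and $\mu$ but not on $\nu$. The energy estimate bounds $u_\nu$ in $W^{1,p}$, so by interpolation $u_\nu$ is bounded in $W^{2,2}$. Letting $\nu\to0$ and using uniqueness, we get $u\in W^{2,2}(\Omega)$.

\emph{Step 3: the estimate.} Let $2\le t\le q$. If $\nabla u\in L^t$, then the function \eqref{G} is in $L^t$, and Proposition \ref{loc} gives $u\in W^{2,t}(\Omega)$. After finitely many Sobolev embeddings, $u\in W^{2,q}(\Omega)$. Put $Y=\|u\|_{2,q}$. Let $\ell=nq/(n-q)$ if $q<n$, let $\ell=\infty$ if $q>n$, and let $\ell$ be large and finite if $q=n$. Then $1/r(q)+\theta/\ell\le1/q$ and $\|\nabla u\|_\ell\le CY$. Proposition \ref{loc}, H\"older's inequality and the maximal theorem give
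\begin{equation}\label{Y}
Y\le C\big(\mu^\theta\|f\|_q+\|f\|_{r(q)}Y^\theta+\|u\|_{1,q}\big).
\end{equation}
Testing \eqref{P} with $u$ and using H\"older's inequality, we find
\[
\|\nabla u\|_p^2\le C(\mu+\|\nabla u\|_p)^\theta\int_\Omega f\cdot u\le C(\mu+Y)^\theta\|f\|_q\,Y .
\]
By interpolation and Young's inequality, $\|u\|_{1,q}\le\ve Y+C_\ve\|f\|_q(\mu+Y)^\theta$ for every $\ve>0$. So the last term of \eqref{Y} can be dropped, at the cost of a larger $C$. Since $1-\theta=p-1$, Young's inequality yields \eqref{main}.

\emph{Step 4: general data.} Take $\mu_k\downarrow\mu$ with $\mu_k>0$, and bounded $f_k\to f$ in $L^{r(q)}$. By \eqref{main} the corresponding solutions subconverge weakly in $W^{2,q}$ and strongly in $W^{1,2}$. The limit satisfies \eqref{main} and is the weak solution of \eqref{P}.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{alg}]
We work at a regular point, in adapted coordinates. Multiplying $u$ and $\kappa$ by a constant, we assume $W=1$ there. Let $u^\perp$ be the component of $u$ orthogonal to $e_1$ and $e_2$. Equation \eqref{eq} reads $\Delta u^j=\vartheta\lambda_jw_j$ for $j=1,2$, and $\Delta u^\perp=0$. Each formula below has a companion obtained by exchanging the indices $1$ and $2$.

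We have $w_1=\pa_1w=\lambda_1u^1_{11}+\lambda_2u^2_{12}$. Define
\[
y_1=\lambda_2u^1_{11}-\lambda_1u^2_{12},\qquad z_1=y_1-\vartheta d\,w_1 .
\]
Then
\begin{equation}\label{hess}
u^1_{11}=\lambda_1w_1+\lambda_2y_1,\qquad u^2_{12}=\lambda_2w_1-\lambda_1y_1,\qquad u^1_{22}=\vartheta\lambda_1w_1-u^1_{11}.
\end{equation}
From \eqref{A}, from $\pa_1\Sigma=u^1_{11}+u^2_{12}$ and from $2d=\Sigma^2/W^2-1$ we get
\begin{align}
\sigma A_1&=(\sigma-\vartheta\lambda_1)w_1-(\lambda_1-\lambda_2)y_1,\label{A1}\\
\pa_1\log\Sigma&=A_1+\vartheta\lambda_1w_1/\sigma,\qquad\pa_1d=-\sigma(\lambda_1-\lambda_2)y_1,\notag\\
P_1&=(1-\vartheta\lambda_1^2)w_1,\qquad P_1-A_1=(\lambda_1-\lambda_2)z_1/\sigma .\notag
\end{align}
Since $\dv(W^2P)=|D^2u|^2-|\Delta u|^2$, \eqref{hess} also gives
\[
\dv P=|D^2u|^2-|\Delta u|^2-2\nabla w\cdot P=2(y_1z_1+y_2z_2)+|D^2u^\perp|^2 .
\]
These formulas hold for scalar $u$ as well, with $d=y_1=y_2=0$.

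Put $k=1/(d+p-1)$. We have $(\lambda_1-\lambda_2)^2=1-2d$, and by the choice of $b$,
\[
2b-(1-2d)\,b'=k/\sigma^2 .
\]
Substituting in \eqref{e}, we obtain
\[
e=|A|^2+b\,|D^2u^\perp|^2+\sigma^{-2}(q_1+q_2),
\]
where, with $t=\sigma-\vartheta\lambda_1$,
\[
q_1=\vartheta\lambda_1t\,w_1^2-\vartheta\lambda_1(\lambda_1-\lambda_2+k\lambda_2)\,w_1y_1+k\,y_1^2 .
\]
Now $t\ge\lambda_2+(p-1)\lambda_1$. Hence $t\ge p-1$, $t\ge\lambda_2$, and $t\ge\lambda_1(d+p-1)=\lambda_1/k$. Since $kd\le1$,
\[
\lambda_1(\lambda_1-\lambda_2+k\lambda_2)^2\le2\lambda_1+2k\lambda_2\cdot kd\le4kt .
\]
So the mixed term of $q_1$ is bounded in absolute value by $\sqrt\vartheta$ times the sum of the other two terms. Therefore
\[
q_1\ge(1-\sqrt\theta)\big(\vartheta\lambda_1t\,w_1^2+k\,y_1^2\big)\ge c\big(|\Delta u^1|^2+y_1^2\big).
\]
This proves $e\ge|A|^2+c(|\Delta u|^2+y_1^2+y_2^2+|D^2u^\perp|^2)$. By \eqref{A1}, $(p-1)|w_1|\le\sigma|A_1|+|y_1|$, and then \eqref{hess} gives $e\ge c|D^2u|^2$. The upper bound is clear from the formula for $e$.
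\end{proof}

\begin{proof}[Proof of Lemma \ref{quad}]
Let $M=\sum_\alpha(Q^\alpha)^2$, $\xi^\alpha=Q^\alpha x$ and $W=|Qx|=(x\cdot Mx)^{1/2}$. Then $W\nabla W=Mx$ and $\phi^\alpha=\xi^\alpha\cdot\nabla W/W$. Differentiation gives
\[
\sum_\alpha\xi^\alpha\cdot\nabla\phi^\alpha=\Big(|\nabla W|^2-\frac1{W^2}\sum_\alpha(\xi^\alpha\cdot\nabla W)^2\Big)+\frac1W\sum_\alpha\xi^\alpha\cdot D^2W\,\xi^\alpha .
\]
The first term is nonnegative by the Cauchy--Schwarz inequality, and the second because $W$ is convex.

Suppose that both vanish on an open set. There every $Q^\alpha x$ is parallel to $Mx$, and $D^2W\,Mx=0$. Since $WD^2W=M-Mx\otimes Mx/W^2$, the vector $M^2x$ is also parallel to $Mx$. These relations are polynomial, so they hold for all $x$. Thus $M$ has a single nonzero eigenvalue, and every vector in its range is an eigenvector of each $Q^\alpha$. As $Q^\alpha$ vanishes on $\ker M$, it is a multiple of $M$. Being trace-free, it is zero. This contradicts $Q\neq0$.
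\end{proof}

\end{document}
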